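\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bV}{\overline{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\MD}{\textsc{MonotoneDescent}}
\newcommand{\IPG}{\textsc{IPGmax}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\PPAD}{\mathsf{PPAD}}

\title{Computing Nash Equilibria in Adversarial Team Markov Games\\
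at the Optimal Dimension-Free Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adversarial team Markov game, players who share an objective but randomize independently face a single opponent. Kalogiannis et al.\ (ICLR '23) showed how to compute a stationary $\eps$-approximate Nash equilibrium of such a game. Their iteration count is $\eps^{-4}$ times a polynomial of high degree in the number of states $S$, the numbers of actions, the horizon $1/(1-\gamma)$ and a distribution mismatch coefficient.

We give a deterministic polynomial-time algorithm that makes $O\big(S/((1-\gamma)^4\eps^2)\big)$ approximate first-order queries, each at a single state. This bound does not depend on the number of players, the numbers of actions or any mismatch coefficient, and the output is an approximate equilibrium from every initial state.

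We then prove that no bound independent of the numbers of actions is better by more than a constant factor, once $S$ is sufficiently large. This holds for randomized algorithms, teams of two and the uniform initial distribution. The dependence on $S$ and $\eps$ is optimal for every $S\ge2$. Finally, we show that the problem is $\CLS$-complete when $\eps$ and $\gamma$ are written in binary.
\end{abstract}

\section{Introduction}

Markov games \citep{Shapley} are the basic model of multi-agent reinforcement learning, and few classes of them have tractable Nash equilibria. The two best understood classes are two-player zero-sum games and games of common interest. \emph{Adversarial team Markov games} contain both. Here a team of players with identical payoffs, who cannot correlate their actions, plays a zero-sum game against one adversary. The model goes back, in normal form, to \citet{vSK}. It lies at the edge of tractability, since adding a second adversary makes the problem $\PPAD$-complete even without states \citep{APSY26}.

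\citet{K23} gave the first efficient algorithm for this class, called \IPG. Consider a game with $S$ states and discount factor $\gamma$, in which the $n$ team players have $A_1,\dots,A_n$ actions and the adversary has $B$. Their algorithm finds a stationary $\eps$-approximate Nash equilibrium after
\begin{equation}\label{eq:old}
\frac{512\,S^8D^4\big(\sum_kA_k+B\big)^4}{(1-\gamma)^{12}\,\eps^4}
\end{equation}
iterations. Here $D\ge1/(1-\gamma)$ is a distribution mismatch coefficient, which is large when an important state has small initial probability. Every iteration solves a Markov decision process (MDP) and evaluates a policy gradient at all states. To our knowledge, $\eps^{-4}$ is still the best rate stated for the problem, even in normal form \citep{A23}. This leads to the question we study.
\begin{equation}\tag{$\bigstar$}\label{q}
\parbox{0.8\linewidth}{\centering\emph{How much first-order information about an adversarial team Markov game is needed to find a stationary Nash equilibrium?}}
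\end{equation}

\subsection{Our Results}

A \emph{query} names one state and a mixed action for each team player. The answer gives, up to a small error, the expected reward and transition probabilities there, for every deviation of one team player and every action of the adversary (Definition~\ref{def:oracle}). An iteration of \IPG{} uses the information in $S$ queries.

\begin{theorem}[Informal; see Theorem~\ref{thm:upper}]\label{thm:i1}
There is a deterministic algorithm, \MD, that computes a stationary $\eps$-approximate Markov perfect equilibrium of an adversarial team Markov game with at most
\[
S+\frac{144\,S}{(1-\gamma)^4\eps^2}
\]
queries. Its running time is polynomial in the size of the game, $1/(1-\gamma)$ and $1/\eps$.
\end{theorem}

In the units of \eqref{eq:old}, this is $O((1-\gamma)^{-4}\eps^{-2})$ iterations. The output is an $\eps$-approximate Nash equilibrium for all initial distributions at once, so the full-support assumption of \citet{K23} is not needed. Our second result shows that all three exponents are correct.

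\begin{theorem}[Informal; see Theorem~\ref{thm:lower}]\label{thm:i2}
Fix any accuracy $\kappa>0$ for the queries. A randomized algorithm that finds a stationary $\eps$-approximate Nash equilibrium for the uniform initial distribution needs, on some game with two team players,
\[
\Omega\Big(\frac{S}{(1-\gamma)^4\eps^2}\Big)\text{ queries if }S\ge\frac{\log_2(S/\kappa)}{(1-\gamma)^2\eps},
\qquad\text{and}\qquad
\Omega\Big(\frac{S}{(1-\gamma)^3\eps^2}\Big)\text{ queries for all }S\ge2 .
\]
\end{theorem}

The two theorems answer Question~\eqref{q} up to an absolute constant when there are many states. The case $\gamma=0$ gives the tight bound $\Theta(\eps^{-2})$ for normal-form games. The algorithm also yields a classification of the problem when $1/\eps$ or the horizon is exponentially large.

\begin{theorem}[Informal; see Theorem~\ref{thm:cls}]
Computing a stationary $\eps$-approximate Nash or Markov perfect equilibrium of an adversarial team Markov game is $\CLS$-complete when $\eps$ and $\gamma$ are given in binary.
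\end{theorem}

Hardness is inherited from normal-form games; the new part is membership.

These results have limits. The lower bound is \emph{dimension-free}, as is usual in nonconvex optimization. Its hard games have exponentially many team actions and doubly exponentially many adversary actions, so it does not exclude better exponents in bounds that grow with the action sets. It also does not cover exact queries. For small $S$, a gap of $1/(1-\gamma)$ remains. Lastly, \MD{} returns independent policies but computes them centrally, whereas the team updates of \IPG{} are decentralized.

\subsection{Overview of Techniques}

\paragraph{The upper bound.} \IPG{} runs a subgradient method on the adversary's best-response value, which costs $\eps^{-4}$ steps. Turning stationarity of that one function into a guarantee at each state introduces the mismatch coefficient.

We work state by state instead. We keep a vector $v$ that bounds the adversary's value from above, and we only ever decrease it. At each state we form a matrix game whose rows are the unilateral deviations of the team and whose columns are the adversary's actions. If its value is well below the adversary's current one-step payoff, the optimal row strategy is a descent direction against all columns at once. Otherwise the optimal column strategy deters every team player, and we use it as the adversary's policy. The row strategy has total mass one across the \emph{whole} team, so a step of length $\eta$ has error at most $\eta^2$ however large the team is. Since $v$ decreases, progress at one state is never undone at another.

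\paragraph{The lower bound.} Let $m$ be of order $1/((1-\gamma)^2\eps)$. We hide a sequence of $m$ blocks of states at which the team is bound to do badly. An action of a team player includes a set of up to half of the states to avoid, and the adversary may steer play to any state that is not avoided. Unless the team avoids every block, one of its members gains by doing so alone. Deciding whether a state belongs to the next block takes $m$ queries at that state, and this work cannot begin before the earlier blocks are known. The total is $m\cdot S\cdot m$ queries.

\section{Preliminaries}

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, and $\Delta(X)$ for the set of distributions on a finite set $X$. Functions of actions are extended to independent mixed actions by taking expectations. Throughout, $\alpha\coloneqq1-\gamma$. The symbols $O$ and $\Omega$ hide absolute constants only.

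\subsection{Adversarial Team Markov Games}

A game has a set $\cS$ of $S$ states, team players $k\in[n]$ with action sets $\cA_k$ of size $A_k$, and an adversary with an action set $\cB$ of size $B$. Suppose that in state $s$ the team plays $\mathbf a\in\prod_k\cA_k$ and the adversary plays $b$. Then the adversary receives $r(s,\mathbf a,b)\in[0,1]$, and the next state is drawn from $\PP(\cdot\mid s,\mathbf a,b)$. Rewards are discounted by $\gamma\in[0,1)$. Every team player wants to minimize what the adversary receives.

\subsection{Policies, Values, and Equilibria}

Policies are stationary. At state $s$, team player $k$ plays $x_{k,s}\in\Delta(\cA_k)$ and the adversary plays $y_s\in\Delta(\cB)$, all independently. We write $x_s=(x_{1,s},\dots,x_{n,s})$. The value $V_s(x,y)$ is the expected discounted sum of rewards from $s$, and $V_\rho=\sum_s\rho(s)V_s$ for $\rho\in\Delta(\cS)$.

\begin{definition}
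A profile $(x,y)$ is an \emph{$\eps$-Nash equilibrium for $\rho$} if, for all $k$, $x_k'$ and $y'$,
\[
V_\rho(x,y')-\eps\;\le\;V_\rho(x,y)\;\le\;V_\rho\big((x_k',x_{-k}),y\big)+\eps .
\]
It is an \emph{$\eps$-Markov perfect equilibrium} if this holds for every $\rho\in\Delta(\cS)$.
\end{definition}

We assume $\eps\le1/\alpha$, since otherwise every profile qualifies. In proofs we use the normalized value $\bV_s\coloneqq\alpha V_s\in[0,1]$ and, for $v\in\mathbb R^{\cS}$, the one-step payoff
\[
Q_v(s,\mathbf a,b)\coloneqq\alpha\,r(s,\mathbf a,b)+\gamma\sum_{s'}\PP(s'\mid s,\mathbf a,b)\,v(s').
\]
It is nondecreasing in $v$, and it lies in $[0,1]$ when $v\in[0,1]^{\cS}$.

\subsection{Access to the Game}

\begin{definition}[Oracle]\label{def:oracle}
A \emph{query} consists of a state $s$ and a profile $z\in\prod_k\Delta(\cA_k)$. For every $k\in[n]$, $a\in\cA_k$ and $b\in\cB$, a \emph{$\kappa$-accurate oracle} returns a number within $\kappa$ of $r(s,(a,z_{-k}),b)$ and a vector within $\ell_1$-distance $\kappa$ of $\PP(\cdot\mid s,(a,z_{-k}),b)$.
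\end{definition}

The errors may depend on the game and on past queries, and an algorithm must work with every $\kappa$-accurate oracle. It knows the states, the action sets, $\gamma$ and $\rho$ in advance. Up to the errors, the $S$ queries $(s,x_s)$ determine the adversary's MDP against $x$ and all policy gradients at $(x,y)$, for every $y$.

For statements about running time, the states, players and actions are listed in the input. We assume that expected rewards and transition probabilities under rational mixed actions can be computed exactly in polynomial time. This is the access assumed by \citet{K23}, and it holds in particular for games given by tables.

\section{Main Results}

We describe the algorithm in Section~\ref{sec:alg} and state its guarantees in Section~\ref{sec:analysis}. The lower bound and the complexity classification follow. Complete proofs are in the appendices.

\subsection{Our Algorithm}\label{sec:alg}

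The algorithm maintains a team policy $x$ and a vector $v\in[0,1]^{\cS}$. For each state $s$, define
\[
\phi_s\coloneqq\max_{b}Q_v(s,x_s,b),
\qquad
M_s[(k,a),b]\coloneqq Q_v\big(s,(a,x_{-k,s}),b\big).
\]
The matrix $M_s$ has $\sum_kA_k$ rows and $B$ columns. We store the answer to the query $(s,x_s)$. Substituting it into the definition of $Q_v$ gives an estimate $\widehat M_s$, so a change of $v$ needs no new query. Put
\[
\widehat\phi_s\coloneqq\max_b\sum_{a\in\cA_1}x_{1,s}(a)\,\widehat M_s[(1,a),b],
\qquad
\widehat\psi_s\coloneqq\min_{\mu}\max_{b}\sum_{k,a}\mu(k,a)\,\widehat M_s[(k,a),b],
\]
where $\mu$ ranges over distributions on the rows. Thus $\widehat\psi_s$ is the value of the matrix game $\widehat M_s$. Let $\mu_s$ and $y_s$ be optimal strategies of its row and column players. These quantities are recomputed whenever $x_s$ or $v$ changes.

\begin{algorithm}[ht]
\caption{\MD}\label{alg}
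\begin{algorithmic}[1]
\State $\delta\gets\alpha^2\eps/6$ and $\eta\gets\delta/2$
\State $v\gets\mathbf 1$; let $x$ be any deterministic team policy; query $(s,x_s)$ for every $s$
\Loop
\If{some state $s$ has $\widehat\phi_s\le v(s)-2\delta$}
\State $v(s)\gets v(s)-\delta$ \Comment{value step}
\ElsIf{some state $s$ has $\widehat\psi_s\le\widehat\phi_s-3\delta$}
\State $x_{k,s}\gets\big(1-\eta\sum_a\mu_s(k,a)\big)\,x_{k,s}+\eta\,\mu_s(k,\cdot)$ for all $k$ simultaneously \Comment{policy step}
\State query $(s,x_s)$
\Else
\State \Return $(x,y)$
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Analyzing Monotone Descent}\label{sec:analysis}

Assume that the oracle is $\delta$-accurate. The first proposition bounds the number of steps, and the second shows that the stopping rule certifies an equilibrium.

\begin{proposition}\label{prop:progress}
Suppose that $0\le\phi_s\le v(s)\le1$ for all $s$. A step of Algorithm~\ref{alg} preserves these inequalities and increases no $\phi_s$. A policy step at $s$ decreases $\phi_s$ by at least $\delta^2/4$.
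\end{proposition}

\begin{proposition}\label{prop:stop}
Suppose that $0\le\phi_s\le v(s)\le1$ for all $s$, and that no step applies. Then $(x,y)$ is an $\eps$-Markov perfect equilibrium.
\end{proposition}

\begin{theorem}\label{thm:upper}
Let $\delta=(1-\gamma)^2\eps/6$. With any $\delta$-accurate oracle, Algorithm~\ref{alg} returns an $\eps$-Markov perfect equilibrium. It makes at most $S+144S/((1-\gamma)^4\eps^2)$ queries and solves $O(S/\delta^2+S^2/\delta)$ matrix games of size $(\sum_kA_k)\times B$. It can be implemented in time polynomial in the input length, $1/(1-\gamma)$ and $1/\eps$.
\end{theorem}

The proofs are in Appendix~\ref{app:upper}.

\subsection{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $\gamma\in[0,1)$, $0<\eps\le2^{-14}/(1-\gamma)$, $0<\kappa\le1/2$ and $S\ge2$. There is a finite family of games with $S$ states, two team players and common action sets, such that the following holds. Suppose that a randomized algorithm makes at most $q$ queries and, for every game in the family and every $\kappa$-accurate oracle, returns an $\eps$-Nash equilibrium for the uniform distribution with probability at least $2/3$. Then
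\begin{enumerate}
\item[(i)] $q\ge c_0S/((1-\gamma)^3\eps^2)$; and
\item[(ii)] $q\ge c_0S/((1-\gamma)^4\eps^2)$, provided that $S\ge\log_2(S/\kappa)/((1-\gamma)^2\eps)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Up to a constant factor, the theorem covers the whole nontrivial range of $\eps$. Part (ii) allows $\kappa$ to be exponentially small in $S(1-\gamma)^2\eps$, while the algorithm only needs $\kappa\le(1-\gamma)^2\eps/6$.

\subsection{High Precision and Long Horizons}

\begin{theorem}\label{thm:cls}
Given a game and rational numbers $\gamma$ and $\eps$ in binary, finding an $\eps$-Markov perfect equilibrium is in $\CLS$. Consequently this problem is $\CLS$-complete, and so is finding an $\eps$-Nash equilibrium for a given $\rho$.
\end{theorem}

The reason is that a step of Algorithm~\ref{alg} takes time polynomial in $\log(1/\delta)$ and the size of the game, and it decreases $\sum_s(v(s)+\phi_s)$. The details are in Appendix~\ref{app:cls}.

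\section{Further Related Work}

\paragraph{Team games.} Obtaining the adversary's strategy from the dual of a linear program over unilateral deviations is an idea of \citet{vSK}. \citet{A23} made it robust to approximation. They proved $\CLS$-completeness in normal form, using the hardness result of \citet{BR}, and gave an algorithm with $\eps^{-4}$ dependence on the accuracy. Our matrix $M_s$ is a variant of their program, and we use its primal solution as the update direction. \citet{APSY25} showed that $\CLS$-hardness holds for a team of two. Their reduction lets the adversary force two teammates to play alike, and we borrow this device in our lower bound; see also \citet{HMN}.

\paragraph{Multi-agent RL.} The invariant $\phi_s\le v(s)$ says that $(x,v)$ is feasible for the nonlinear program that \citet{K23} use in their analysis, following \citet{FV}. \citet{KYP} learn equilibria of adversarial team Markov games from polynomially many sampled trajectories, which is a weaker form of access than ours. \citet{MSV} treat finite horizons and nonstationary equilibria, with one or several adversaries. Without an adversary, $\eps^{-2}$ rates involving mismatch coefficients are known for Markov potential games \citep{Leo,Ding}.

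\paragraph{Optimization and lower bounds.} Linearizing inside a maximum is a known way to obtain $\eps^{-2}$ rates for nonconvex composite problems \citep{DP}. Our policy step is an instance of the Frank--Wolfe scheme of \citet{Vlad}, restricted to directions of total mass one. Keeping a monotone bound on the value is a classical technique for MDPs \citep{Put,Sid}.

Hiding a chain of which each query uncovers one link is the standard route to oracle lower bounds \citep{NY,CDHS}. We let the oracle suppress rare events, as is done for statistical queries \citep{Kearns}. \citet{Had} showed that one \emph{exact} first-order query recovers a matrix game whose entries lie in a known countable set. This is why our lower bound, which uses a finite family, needs $\kappa>0$.

\section{Conclusions}

We have shown that the dimension-free query complexity of stationary equilibria in adversarial team Markov games with many states is $\Theta(S/((1-\gamma)^4\eps^2))$. The answer is the same for Nash and for Markov perfect equilibria. Three questions remain open. What is the exponent of the horizon when there are few states? Can the exponents be lowered at the price of a logarithmic dependence on the numbers of actions? And can the team reach the same rate by independent updates?

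\appendix

\section{Additional Preliminaries}

We use two standard facts about discounted MDPs.

\begin{fact}\label{fact:compare}
Let $v\in\mathbb R^{\cS}$ and $t\in\mathbb R$. If $Q_v(s,x_s,y_s)\le v(s)+t$ for all $s$, then $\bV_s(x,y)\le v(s)+t/\alpha$ for all $s$. The same holds with both inequalities reversed.
\end{fact}

\begin{proof}
Let $P$ be the transition matrix of $(x,y)$. The vector $(I-\gamma P)(\bV-v)$ has entries $Q_v(s,x_s,y_s)-v(s)$. The matrix $(I-\gamma P)^{-1}$ is nonnegative, with row sums $1/\alpha$.
\end{proof}

\begin{fact}[{\citealp[Chapter 6]{Put}}]\label{fact:mdp}
When the other players use stationary policies, each player has a stationary policy that is a best response from every state. The vector $v^x(s)\coloneqq\max_{y}\bV_s(x,y)$ satisfies $v^x(s)=\max_bQ_{v^x}(s,x_s,b)$.
\end{fact}

\section{Proof of the Upper Bound}\label{app:upper}

We first bound the error of a policy step.

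\begin{lemma}\label{lem:step}
Let $F:\prod_k\cA_k\to[0,1]$, $z\in\prod_k\Delta(\cA_k)$ and $\eta\in[0,1]$. Let $\mu$ be a distribution on the pairs $(k,a)$ with $a\in\cA_k$. Put $m_k=\sum_a\mu(k,a)$ and $z_k'=(1-\eta m_k)z_k+\eta\mu(k,\cdot)$. Then
\[
F(z')\le(1-\eta)F(z)+\eta\sum_{k,a}\mu(k,a)F(a,z_{-k})+\eta^2 .
\]
\end{lemma}

\begin{proof}
Changing the players one at a time gives
\[
F(z')-F(z)=\eta\sum_{k,a}\mu(k,a)\Big[F(z'_{<k},a,z_{>k})-F(z'_{<k},z_k,z_{>k})\Big].
\]
The product distributions $z'_{<k}$ and $z_{<k}$ have total variation distance at most $\eta\sum_{j<k}m_j$. So the bracket is at most $F(a,z_{-k})-F(z)+2\eta\sum_{j<k}m_j$. The last terms contribute $2\eta^2\sum_k\sum_{j<k}m_jm_k\le\eta^2(\sum_km_k)^2=\eta^2$ in total.
\end{proof}

If $v\in[0,1]^{\cS}$ and the oracle is $\delta$-accurate, every entry of $\widehat M_s-M_s$ has absolute value at most $\alpha\delta+\gamma\delta=\delta$. Averaging the rows of player~$1$ shows that $|\widehat\phi_s-\phi_s|\le\delta$ as well.

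\begin{proof}[Proof of Proposition~\ref{prop:progress}]
Before a value step at $s$ we have $0\le\phi_s\le\widehat\phi_s+\delta\le v(s)-\delta$. So the new $v(s)$ is nonnegative and at least the old $\phi_s$. Lowering $v$ increases no $\phi_{s'}$, and all of them remain nonnegative because $v\ge0$.

Before a policy step at $s$ we have, for every $b$,
\[
\sum_{k,a}\mu_s(k,a)M_s[(k,a),b]\le\widehat\psi_s+\delta\le\widehat\phi_s-2\delta\le\phi_s-\delta .
\]
Apply Lemma~\ref{lem:step} to $F=Q_v(s,\cdot,b)$. The new profile $x_s'$ satisfies
\[
Q_v(s,x_s',b)\le(1-\eta)\phi_s+\eta(\phi_s-\delta)+\eta^2=\phi_s-\delta^2/4
\]
for every $b$. The vector $v$ and the other states are unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
Since no step applies, $\widehat\psi_s>\widehat\phi_s-3\delta>v(s)-5\delta$ for all $s$. By the minimax theorem, $y_s$ obtains at least $\widehat\psi_s$ against every row of $\widehat M_s$. Hence
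\[
Q_v\big(s,(a,x_{-k,s}),y_s\big)\ge v(s)-6\delta\qquad\text{for all }s,\ k\text{ and }a\in\cA_k .
\]
Also, $Q_v(s,x_s,b)\le\phi_s\le v(s)$ for all $s$ and $b$. As $6\delta/\alpha=\alpha\eps$, Fact~\ref{fact:compare} gives
\[
\bV_s(x,y')\le v(s)\le\bV_s\big((x_k',x_{-k}),y\big)+\alpha\eps
\qquad\text{for all }s,\ k,\ x_k'\text{ and }y'.
\]
Divide by $\alpha$. Taking $x_k'=x_k$ gives the adversary's equilibrium condition, and taking $y'=y$ gives that of player $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The hypothesis of Proposition~\ref{prop:progress} holds for $v=\mathbf 1$, and therefore throughout the run. So each state has at most $1/\delta$ value steps and at most $4/\delta^2=144/(\alpha^4\eps^2)$ policy steps. After the $S$ initial queries, only policy steps make queries. A policy step changes one matrix game, and a value step changes at most $S$. Proposition~\ref{prop:stop} gives correctness.

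For the running time, implement the oracle by rounding exact expectations to $O(\log(S/\delta))$ bits. Since $v(s)\in1-\delta\mathbb Z$, the entries of $\widehat M_s$ have polynomial length, with a bound that does not depend on the iteration. Linear programming finds $\mu_s$ and $y_s$ in polynomial time. Each policy step therefore adds only polynomially many bits to $x_s$.
\end{proof}

\section{Proof of the Lower Bound}\label{app:lower}

\paragraph{Outline of the proof.} Appendix~\ref{app:common} sets up what our two constructions share. Appendix~\ref{app:three} proves part (i) of Theorem~\ref{thm:lower}, using states that do not interact. Appendix~\ref{app:four} proves part (ii). We fix the parameters
\[
N=S-1,\qquad
\beta=128\alpha\eps\le\frac1{128},\qquad
m=\Big\lfloor\frac1{128\alpha\beta}\Big\rfloor\ge1,\qquad
\xi=\min\Big\{\frac\kappa2,\frac{\alpha\beta}8\Big\}.
\]
Note that $m=\Theta(1/(\alpha^2\eps))$. We use a finite alphabet $\Sigma$, whose size is chosen last. For words $u$ and $\omega$, let $\mathrm{lcp}(u,\omega)$ be the length of their longest common prefix.

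\subsection{Common Ingredients}\label{app:common}

The states are $[N]\cup\{\top\}$. The state $\top$ is absorbing and has reward $1$, so we may assume it is never queried. The two team players have the same action set $\cA$. At a state $s\in[N]$, their actions $a_1,a_2$ determine a \emph{base reward} $\theta\in[\frac14,\frac12]$ and two integer \emph{heights}. A \emph{collision} occurs when the heights are equal. An action of the adversary includes a function $\sigma:\cA\to\{0,1\}$, and the reward is
\begin{equation}\label{eq:reward}
\theta+\tfrac14\big(\sigma(a_1)-\sigma(a_2)\big)+\tfrac14\,\mathbf 1\{\text{collision}\}\ \in[0,1].
\end{equation}
After a collision, the next state is $\top$.

For a team policy $x$, let $\tau_s$ be the total variation distance between $x_{1,s}$ and $x_{2,s}$. The maximum over $\sigma$ of the expected middle term in \eqref{eq:reward} is $\tau_s/4$. Let $\nu_s(a)=\min\{x_{1,s}(a),x_{2,s}(a)\}$. This measure has mass $1-\tau_s$, and the law of $(a_1,a_2)$ is at least $\nu_s\times\nu_s$.

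For a profile $(x,y)$, let $w_k(s)=\min_{x_k'}\bV_s((x_k',x_{-k}),y)$ and
\[
\Gap(s)\coloneqq v^x(s)-\tfrac12\big(w_1(s)+w_2(s)\big).
\]

\begin{lemma}\label{lem:gap}
If $\Gap(s)\ge\beta/8$ at more than $S/8$ states, then $(x,y)$ is not an $\eps$-Nash equilibrium for the uniform distribution.
\end{lemma}

\begin{proof}
We have $w_k(s)\le\bV_s(x,y)\le v^x(s)$, so $\Gap\ge0$ everywhere. Its average therefore exceeds $\beta/64=2\alpha\eps$. By Fact~\ref{fact:mdp}, the average is at most $2\alpha\eps$ at an $\eps$-Nash equilibrium.
\end{proof}

Each construction draws a game from a finite family using random secrets. By averaging over the coins of a randomized algorithm, it suffices to show that every deterministic algorithm with $q$ queries succeeds with probability at most $1/3$. We pad the run so that it has exactly $q$ queries.

We analyze the algorithm against a \emph{simulator}. After a query is posed, the simulator discloses some of the secrets. It answers according to a model of the queried state that depends only on what has been disclosed. For each query we declare certain actions \emph{lucky}, and the model must satisfy the following condition:
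\begin{equation}\label{eq:model}
\parbox{0.85\linewidth}{If $a$ is not lucky, then the model has the true rewards and transitions for the team profiles $(a,a')$ and $(a',a)$, for every $a'$ and every action of the adversary.}
\end{equation}
For the output, we also declare certain actions lucky at each state of $[N]$. We call the output \emph{uninformed} if both team players put mass at most $\xi$ on lucky actions at every such state.

\begin{lemma}\label{lem:hide}
Consider the $2(q+N)$ mixed team actions that occur in the queries and in the output on $[N]$ in the simulated run. Suppose that, for each of them, a sample is lucky with probability at most $\lambda$, over the secrets and the sample. If $2(q+N)\lambda/\xi\le1/3$, then there is a $\kappa$-accurate oracle against which the output is uninformed with probability at least $2/3$.
\end{lemma}

\begin{proof}
The oracle gives the simulator's answer if that answer is $\kappa$-accurate, and the exact answer otherwise. This rule does not depend on the algorithm. By Markov's inequality and a union bound, with probability at least $2/3$ all $2(q+N)$ mixed actions in the simulated run put mass at most $\xi$ on lucky actions. On this event, \eqref{eq:model} shows that every simulated answer has error at most $2\xi\le\kappa$. The true and simulated runs then coincide.
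\end{proof}

\subsection{A Bound for Every Number of States}\label{app:three}

\paragraph{The game.} Let $T=\lfloor m/(128\beta)\rfloor\ge1$ and $\cA=\Sigma^T$. Each state $s\in[N]$ has an independent uniform secret $\omega_s\in\Sigma^T$. The height of an action $a$ at $s$ is $\mathrm{lcp}(a,\omega_s)$. With heights $h_1,h_2$, the base reward is $\theta(\min\{h_1,h_2\})$, where $\theta(h)=\frac12-\frac h{4T}$. The adversary chooses only $\sigma$. If there is no collision, play stays at $s$.

\begin{lemma}\label{lem:single}
If both team players put mass at most $\xi$ on $\omega_s$ at $s$, then $\Gap(s)\ge7\beta/8$ for every $y$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_s$, let $c$ be the collision probability, and put
\[
e=\E|h_1-h_2|,\qquad g=\tfrac12\E[\theta(h_1)+\theta(h_2)]+\tau/8\le5/8 .
\]

We first show that $v^x(s)\ge g+\beta$. The adversary's best expected reward at $s$ is $R=g+\frac e{8T}+\frac\tau8+\frac c4$, and $v^x(s)=\alpha R+\gamma\big(c+(1-c)v^x(s)\big)$. Hence
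\[
(\alpha+\gamma c)\big(v^x(s)-g\big)=\alpha(R-g)+\gamma c(1-g)\ge\alpha\Big(\frac e{8T}+\frac\tau8\Big)+\frac c4 .
\]
If $c\ge\alpha$, this gives $v^x(s)-g\ge1/8\ge\beta$. Otherwise
\[
v^x(s)-g\ge\frac e{16T}+\frac\tau{16}+\frac c{8\alpha}.
\]
The right side is at least $\beta$ if $\tau\ge1/2$ or $c\ge1/(16m)$. In the remaining case, let $n_h$ be the $\nu_s$-mass of the actions of height $h$. Then $\sum_hn_h\ge1/2$ and
\[
\sum_{|h-h'|<m}n_hn_{h'}\le2m\sum_hn_h^2\le2mc\le1/8 .
\]
So $|h_1-h_2|\ge m$ with probability at least $1/4-1/8$. Thus $e\ge m/8$, and $e/(16T)\ge\beta$.

Now let one team player switch to $\omega_s$ at $s$. A collision then has probability at most $\xi$, and the base reward is $\theta$ of the other player's height. Average over the two choices of deviator. The terms $\sigma(\omega_s)$ in \eqref{eq:reward} cancel, so the average expected reward is at most $g+\xi/4$, whatever $y$ is. The average $\bar u$ of the two normalized values satisfies $\bar u\le\alpha(g+\xi/4)+\gamma(\xi+\bar u)$. Hence $\bar u\le g+\xi/\alpha\le g+\beta/8$.
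\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $q=\lfloor NT/2\rfloor$. At the $i$th query to $s$, for $i\le T$, the simulator discloses the $i$th letter of $\omega_s$. Its model replaces each height $h$ by $\min\{h,i\}$, and the lucky actions are those of height at least $i$. For $i>T$ the model is exact and no action is lucky. If one height is below $i$, truncation preserves both the smaller height and whether the two heights are equal. So \eqref{eq:model} holds.

For the output, an action is lucky at $s$ if it equals $\omega_s$ and $s$ was queried fewer than $T$ times. In every case a lucky action matches a letter that was undisclosed when the action was chosen. Lemma~\ref{lem:hide} therefore applies with $\lambda=1/|\Sigma|$, once $\Sigma$ is large enough.

At least $N/2>S/8$ states are queried fewer than $T$ times. By Lemmas~\ref{lem:single} and~\ref{lem:gap}, an uninformed output is not an $\eps$-Nash equilibrium. So more than $NT/2=\Omega(S/(\alpha^3\eps^2))$ queries are needed.
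\end{proof}

\subsection{The Tight Bound}\label{app:four}

For $\gamma<1/2$, part (ii) follows from part (i). Assume from now on that $\gamma\ge1/2$ and $S\ge\log_2(S/\kappa)/(\alpha^2\eps)$. Since $m\le2^{-14}/(\alpha^2\eps)$ and $N\ge S/2$, we have
\begin{equation}\label{eq:large}
N\ge2^{13}\,m\log_2(S/\kappa).
\end{equation}

\subsubsection{The Game}

Set
\[
\ell=\Big\lfloor\frac N{8m}\Big\rfloor,\qquad
q=m\Big\lfloor\frac{Nm}{16}\Big\rfloor,\qquad
T=q+1,\qquad
d=32\alpha\beta,\qquad
\theta_p=\frac12-pd\quad(0\le p\le m).
\]
As $md\le1/4$, every $\theta_p$ lies in $[\frac14,\frac12]$.

\paragraph{Secrets.} Draw a uniformly random sequence of disjoint \emph{blocks} $K_1,\dots,K_m\subseteq[N]$, each of size $\ell$. States of $[N]$ outside all blocks are called \emph{ordinary}. Independently, draw a uniform word $\omega_{s,p}\in\Sigma^T$ for each $s\in[N]$ and $0\le p\le m$.

\paragraph{Actions.} A team action is a tuple $a=(\Lambda,u_0,\dots,u_m)$, where $\Lambda\subseteq[N]$ has size at most $N/2$ and each $u_p$ lies in $\Sigma^T$. An action of the adversary is a pair $(\sigma,f)$. The function $f$ assigns to each such set $\Lambda$ either the symbol \emph{stay} or a state in $[N]\setminus\Lambda$. Neither action set depends on the secrets.

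\paragraph{Ranks and heights.} The \emph{rank} $p(a)=p(\Lambda)$ is the largest $p\in\{0,\dots,m\}$ with $K_1\cup\dots\cup K_p\subseteq\Lambda$. Define
\[
p_s(a)=\begin{cases}\min\{p(a),j-1\}&\text{if }s\in K_j,\\ p(a)&\text{if $s$ is ordinary,}\end{cases}
\qquad
h_{s,p}(a)=\begin{cases}\min\{\mathrm{lcp}(u_p,\omega_{s,p}),m-1\}&\text{if }s\in K_{p+1},\\ \mathrm{lcp}(u_p,\omega_{s,p})&\text{otherwise,}\end{cases}
\]
with the convention $K_{m+1}=\emptyset$.

\paragraph{Play.} At $s\in[N]$, let $p=\min\{p_s(a_1),p_s(a_2)\}$. The base reward is $\theta_p$, and the heights are $h_{s,p}(a_1)$ and $h_{s,p}(a_2)$. If they differ, the player with the greater height is the \emph{leader}. Play then moves to $f(\Lambda)$, where $\Lambda$ is the leader's set; it remains at $s$ if $f(\Lambda)$ is \emph{stay}.

\subsubsection{Uninformed Policies Are Not Equilibria}

For the output, an action is lucky at $s$ if it has rank $m$, or if $u_p=\omega_{s,p}$ for some $p$. We first show that the blocks are costly for the team under \emph{every} policy.

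\begin{lemma}\label{lem:blocks}
For every $x$, every $j\in[m]$ and every $s\in K_j$, we have $v^x(s)\ge\theta_{j-1}+\beta$.
\end{lemma}

\begin{proof}
We use induction on $j$. Put $L=\theta_{j-1}+\beta\le3/4$. Call an action, or its set, \emph{stale} if its rank is at most $j-2$. For $j=1$ nothing is stale.

At $s$, let the adversary use the best $\sigma$ and the following $f$. If $\Lambda$ is stale, $f(\Lambda)$ is a state of $K_{p(\Lambda)+1}\setminus\Lambda$, which exists by the definition of rank. Otherwise $f(\Lambda)$ is \emph{stay}. By induction, every state chosen by $f$ has value at least $\theta_{j-2}+\beta=L+d$.

Let $c$ be the probability of a collision, and let $c'$ be the probability that there is a leader whose action is stale. The base reward at $s$ is at least $\theta_{j-1}$. By Fact~\ref{fact:mdp},
\[
v^x(s)\ge\alpha(\theta_{j-1}+\tau_s/4)+\gamma\big[c+c'(L+d)+(1-c-c')v^x(s)\big].
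\]
Subtracting $L$, and using $\gamma\ge1/2$ and $1-L\ge1/4$, we obtain
\[
\big(1-\gamma(1-c-c')\big)\big(v^x(s)-L\big)\ge\frac{\alpha\tau_s}4+\frac c8+\frac{c'd}2-\alpha\beta .
\]
It suffices to show that the right side is nonnegative. There are three cases.
\begin{itemize}
\item If $\tau_s\ge1/2$, then $\alpha\tau_s/4\ge\alpha\beta$.
\item If the stale actions have $\nu_s$-mass at least $1/4$, then both actions are stale with probability at least $1/16$. So $c+c'\ge1/16$. As $d\le1/4$, we get $c/8+c'd/2\ge d/32=\alpha\beta$.
\item Otherwise the actions that are not stale have $\nu_s$-mass at least $1/4$. For two such actions $p=j-1$, so their heights lie in $\{0,\dots,m-1\}$. By Cauchy--Schwarz, $c\ge1/(16m)$. Hence $c/8\ge1/(128m)\ge\alpha\beta$.\qedhere
\end{itemize}
\end{proof}

For an ordinary state $s$, with $(a_1,a_2)$ drawn from $x_s$, define
\[
g(s)\coloneqq\tfrac12\E\big[\theta_{p(a_1)}+\theta_{p(a_2)}\big]+\tau_s/8 .
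\]
The next two lemmas compare the adversary's best response and the team's deviations with this quantity.

\begin{lemma}\label{lem:adv}
If $x$ is uninformed, then $v^x(s)\ge g(s)+\beta/4$ at every ordinary state $s$.
\end{lemma}

\begin{proof}
Put $Z=\frac12\E|\theta_{p(a_1)}-\theta_{p(a_2)}|+\tau_s/8$. The base reward is $\max_k\theta_{p(a_k)}$, so with the best $\sigma$ the expected reward is at least $g(s)+Z$. If $f$ always says \emph{stay}, the next state is $s$ or $\top$. Thus $v^x(s)\ge\alpha(g(s)+Z)+\gamma v^x(s)$, that is, $v^x(s)\ge g(s)+Z$. This proves the lemma when $Z\ge\beta/4$.

Suppose that $Z<\beta/4$. Let $f$ send each $\Lambda$ of rank less than $m$ to a state of $K_{p(\Lambda)+1}\setminus\Lambda$. With probability at least $1-2\xi$, both actions have rank less than $m$. In that event the next state has value at least $\min_k\theta_{p(a_k)}+\beta$, either by Lemma~\ref{lem:blocks} or because it is $\top$. Since $\E\min_k\theta_{p(a_k)}=g(s)-Z$,
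\[
v^x(s)\ge\alpha\big(g(s)+Z\big)+\gamma\big(g(s)-Z+\beta-2\xi\big)\ge g(s)+\gamma\beta/2\ge g(s)+\beta/4 .\qedhere
\]
\end{proof}

Let $W$ consist of the $\lfloor N/2\rfloor-m\ell$ ordinary states with the largest values of $g$, with ties broken arbitrarily. Then $|W|\ge N/4>S/8$.

\begin{lemma}\label{lem:team}
If $x$ is uninformed, then $\frac12(w_1(s)+w_2(s))\le g(s)+\beta/8$ for every $y$ and every $s\in W$.
\end{lemma}

\begin{proof}
The set $\Lambda^\star=W\cup K_1\cup\dots\cup K_m$ has size $\lfloor N/2\rfloor$ and rank $m$. Let player $k$ deviate by playing $a^\star_t=(\Lambda^\star,\omega_{t,0},\dots,\omega_{t,m})$ at every ordinary state $t$. Let $\bar u$ be the average over $k\in\{1,2\}$ of the resulting normalized value vectors.

Fix an ordinary state $t$. If the other team player plays $a$, the base reward is $\theta_{p(a)}$. Unless $a$ is lucky, its height is less than $T$, so the deviator is the leader. When we average over the two deviators, the terms $\sigma(a^\star_t)$ in \eqref{eq:reward} cancel. The average expected reward is therefore at most $g(t)+\xi/4$.

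When the deviator leads, the next state is determined by $f(\Lambda^\star)$, with $f$ drawn from $y_t$. Its law $P^\star(t,\cdot)$ is the same for both deviators, and it is supported on $\{t\}\cup([N]\setminus\Lambda^\star)$. Since values lie in $[0,1]$,
\[
\bar u(t)\le\alpha g(t)+\xi+\gamma\sum_{t'}P^\star(t,t')\,\bar u(t') .
\]
Now fix $s\in W$. The set $\{s\}\cup([N]\setminus\Lambda^\star)$ consists of ordinary states and is closed under $P^\star$. By the choice of $W$, we have $g\le g(s)$ on this set. Applying the last inequality at a maximizer of $\bar u$ on the set gives $\bar u(s)\le g(s)+\xi/\alpha\le g(s)+\beta/8$.
\end{proof}

By Lemmas~\ref{lem:adv} and~\ref{lem:team}, an uninformed output has $\Gap(s)\ge\beta/8$ for all $s\in W$. By Lemma~\ref{lem:gap}, it is not an $\eps$-Nash equilibrium.

\subsubsection{Few Queries Leave the Output Uninformed}

Split the $q$ queries into $m$ \emph{rounds}, numbered $0,\dots,m-1$, of $\lfloor Nm/16\rfloor$ queries each. At the start of round $j\ge1$, the simulator discloses $K_j$.

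Consider a query to $s$ in round $j$. For $0\le p\le j$, let $i_p$ be the number of queries to $s$ since the start of round $p$, including this one. Note that $i_p\le q<T$. The simulator does the following.
\begin{enumerate}
\item For each $p\le j$, it discloses letter number $i_p$ of $\omega_{s,p}$. The earlier letters are already disclosed.
\item If $i_j=m$, it discloses whether $s\in K_{j+1}$. We say that it \emph{tests} $s$.
\item It answers according to the model in which $p_s(a)$ is replaced by $\min\{p_s(a),j\}$, and $h_{s,p}(a)$ by $\min\{h_{s,p}(a),i_p\}$ for $p\le j$.
\end{enumerate}

This model depends only on disclosed data. The truncated ranks are determined by $K_1,\dots,K_j$. For $p<j$, the block $K_{p+1}$ in the definition of $h_{s,p}$ is known. For $p=j$, the cap $m-1$ does not affect the truncated height while $i_j\le m-1$, and once $i_j\ge m$ the state $s$ has been tested.

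An action $a$ is lucky for this query if $p(a)>j$, or if $\mathrm{lcp}(u_p,\omega_{s,p})\ge i_p$ for some $p\le j$. Suppose that $a$ is not lucky, and pair it with any action $a'$. The smaller of $p_s(a)$ and $p_s(a')$ is some $p\le j$, so truncation does not change it. Moreover $h_{s,p}(a)<i_p$, so truncation does not change how the two heights compare. These data and the leader's set determine the reward and the transition for each adversary action. Hence \eqref{eq:model} holds.

\begin{lemma}\label{lem:lucky}
In the simulated run, a sample from any mixed action in a query or in the output is lucky with probability at most $(9/14)^\ell+(m+1)/|\Sigma|$.
\end{lemma}

\begin{proof}
To be lucky through one of its $m+1$ words, the action must match a letter that was undisclosed when the action was chosen. For the output, this is so because the last letter of a word is never disclosed. This event has probability at most $(m+1)/|\Sigma|$.

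To be lucky through its rank in round $j$, the action must satisfy $K_{j+1}\subseteq\Lambda$. For the output, take $j=m-1$. Condition on $K_1,\dots,K_j$, on all the words, and on the random seed used to draw the sample. This fixes the run before round $j$. The block $K_{j+1}$ is now a uniform $\ell$-subset of a pool of $N'=N-j\ell\ge7N/8$ states, and the run in round $j$ depends on it only through the tests.

A test takes $m$ queries to one state within the round, so the round has at most $N/16$ tests. Consider the procedure that performs the tests made before the action is chosen, and then tests every element of $\Lambda$. It adaptively tests at most $t=\lfloor9N/16\rfloor$ distinct states of the pool; pad it so that it tests exactly $t$. If $K_{j+1}\subseteq\Lambda$, then $\ell$ of the tests are positive. Given any outcomes so far, the untested states of the pool are exchangeable. So the outcomes have the same law as for a fixed list of $t$ states. The probability of $\ell$ positive tests is therefore
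\[
\binom t\ell\Big/\binom{N'}\ell\le(t/N')^\ell\le(9/14)^\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Choose $\Sigma$ so large that Lemma~\ref{lem:lucky} gives the bound $\lambda=2(9/14)^\ell\le2\cdot2^{-\ell/2}$. By \eqref{eq:large}, $\ell\ge2^9\log_2(S/\kappa)$, so $\lambda\le2(\kappa/S)^{256}$. We also have $q+N\le S^3$. Finally $1/\xi\le S/\kappa$, because $8/(\alpha\beta)=1/(16\alpha^2\eps)\le S$. Hence
\[
2(q+N)\lambda/\xi\le4(\kappa/S)^{252}\le1/3 .
\]
By Lemma~\ref{lem:hide}, the output after $q$ queries is uninformed with probability at least $2/3$, and then it is not an $\eps$-Nash equilibrium. The theorem follows, since $q\ge Nm^2/32=\Omega(S/(\alpha^4\eps^2))$.
\end{proof}

\section{Proof of $\CLS$-Completeness}\label{app:cls}

We use three known results. First, $\CLS=\PPAD\cap\PLS$ \citep{FGHS}. Second, computing an $\eps$-Nash equilibrium of a normal-form adversarial team game, with $\eps$ in binary, is $\CLS$-hard \citep{BR,A23}. Third, let $G$ be a polynomial-time computable Lipschitz map from a product of simplices to itself. Then finding $\pi$ with $\|G(\pi)-\pi\|_2\le t$ is in $\PPAD$, when $t$ and the Lipschitz constant have polynomial bit length \citep{EY}.

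\begin{proof}[Proof of Theorem~\ref{thm:cls}]
Hardness is the case $S=1$ and $\gamma=0$. It remains to show that finding an $\eps$-Markov perfect equilibrium lies in both $\PLS$ and $\PPAD$.

\emph{Membership in $\PLS$.} Let $\delta=\alpha^2\eps/6$ and $R=\lceil8\sum_kA_k/\delta^2\rceil$. A feasible solution is a pair $(x,v)$ such that the entries of $x$ are multiples of $1/R$, the entries of $v$ lie in $(1-\delta\mathbb Z)\cap[0,1]$, and $\phi_s\le v(s)$ for all $s$. Such pairs have polynomial length and can be recognized in polynomial time. The starting point of Algorithm~\ref{alg} is one of them. The cost of a pair is the nonnegative integer
\[
\Big\lfloor\frac8{\delta^2}\sum_s\big(v(s)+\phi_s\big)\Big\rfloor .
\]

To compute the neighbor of a pair, perform one step of Algorithm~\ref{alg} with exact expectations, if a step applies. After a policy step at $s$, round each $x_{k,s}$ to a distribution on the grid, within total variation distance $A_k/R$. Rounding changes $\phi_s$ by at most $\delta^2/8$. By Proposition~\ref{prop:progress}, a rounded policy step still lowers $\phi_s$ by at least $\delta^2/8$, and a value step lowers the sum by at least $\delta$. So the neighbor is feasible and has smaller cost. At a local optimum no step applies, and Proposition~\ref{prop:stop} yields an equilibrium in polynomial time.

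\emph{Membership in $\PPAD$.} Let $\pi=(x,y)$. For each player $i$ and state $s$, let $g_{i,s}$ be the vector with entries $\pm Q_{\bV(\pi)}(s,a,\pi_{-i,s})$, indexed by the actions $a$ of $i$. The sign is $+$ for the adversary and $-$ for team players. Let $G(\pi)_{i,s}$ be the Euclidean projection of $\pi_{i,s}+g_{i,s}$ onto the simplex. The map $G$ is computable in polynomial time. Fact~\ref{fact:compare} gives $\|\bV(\pi)-\bV(\pi')\|_\infty\le\|\pi-\pi'\|_1/\alpha$, so $G$ has a Lipschitz constant of polynomial bit length.

Let $A$ be the size of the largest action set, and suppose that $\|G(\pi)-\pi\|_2\le t\coloneqq\alpha^2\eps/(3A)$. For any mixed action $z$ of player $i$, the optimality condition of the projection gives
\[
\langle g_{i,s},z-G(\pi)_{i,s}\rangle\le\langle G(\pi)_{i,s}-\pi_{i,s},\,z-G(\pi)_{i,s}\rangle\le\sqrt2\,t .
\]
Since $\|g_{i,s}\|_2\le\sqrt A$, it follows that $\langle g_{i,s},z-\pi_{i,s}\rangle\le(\sqrt2+\sqrt A)\,t\le\alpha^2\eps$. Also $\langle g_{i,s},\pi_{i,s}\rangle=\pm\bV_s(\pi)$. By Fact~\ref{fact:compare} with $v=\bV(\pi)$, no player can improve the normalized value from any state by more than $\alpha\eps$. Thus $\pi$ is an $\eps$-Markov perfect equilibrium.
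\end{proof}

\end{document}
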